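\documentclass[twocolumn,prl,aps,amsmath,amssymb]{revtex4-2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\hat H_{\rm atom}}
\newcommand{\ee}{\mathrm{e}}
\begin{document}

\title{Thresholdless Superradiance of a Rydberg-Atom Array in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the superradiant phase boundary of a large Rydberg-atom array with attractive dipolar exchange in a lossy cavity. For a few atoms, the critical atom-cavity coupling is known to vanish at isolated interaction strengths. We prove that, in the thermodynamic limit, it vanishes at every interaction strength beyond a single critical value, and we give it in closed form below that value. The result holds for the full $1/R^3$ potential, on a chain and on any planar Bravais lattice, with no approximation on the atomic correlations. In the thresholdless regime, an arbitrarily weak coupling supports a photon number proportional to the atom number $N$. Under the full quantum master equation, this occupation survives for a time at least proportional to $N$. The proof rests on inequalities for the collective atomic states that hold at all excitation densities.
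\end{abstract}
\maketitle

\emph{Introduction.}
Atoms sharing a cavity mode become superradiant when the energy gained from the field outweighs the cost of polarizing them~\cite{Dicke,Hepp,Baumann}. For independent atoms this cost is set by the level splitting, and the transition requires a finite coupling. In Rydberg arrays, resonant dipolar exchange offers a way to lower it~\cite{Browaeys,Chen}.

Han, Li, and Yi~\cite{Han} found that attractive exchange removes the threshold at a discrete set of interaction strengths. At each of these, two collective states cross and form an emergent quantum Rabi model. They located the crossings analytically for all-to-all interactions and numerically for a six-atom chain with realistic potentials, and they left higher dimensions open. Interacting atom pairs have since been analyzed in detail~\cite{Jiao,Wang}. For nearest-neighbor XXZ chains, simulations show a photon number that diverges with $N$ at weak coupling in the gapless phase, with a reported sublinear growth~\cite{Mendonca}. For large systems in general, the onset of superradiance reduces to the response of the bare atoms to a static field~\cite{Roman,Hormann}.

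The difficulty is to control this response. It is expected to diverge wherever the excitations form a Luttinger liquid~\cite{Giamarchi} or a condensate~\cite{Peter}. However, the dipolar model is not solvable, and the standard proofs of lattice condensation require half filling~\cite{KLS,ALSSY}. To our knowledge, no argument has excluded insulating states at fractional excitation densities, which would restore a threshold. Nor does a single level crossing imply a macroscopic cavity field.

In this work, we settle both points and obtain the exact phase boundary for attractive exchange in any dimension. The isolated zeros of Ref.~\cite{Han} are replaced by a half-line of interaction strengths, on which any nonzero coupling yields an extensive photon number. We then bound the lifetime of this state under cavity loss, and its sensitivity to van der Waals interactions. Complete proofs are given in the Supplemental Material.

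\emph{System configuration.}
We consider $N$ atoms with Rydberg states $|s\rangle$ and $|p\rangle$ on a Bravais lattice. The sites fill a box in $\mathbb Z^d$, and $N\to\infty$ means that all its sides diverge. With $\hbar=1$, the Hamiltonian is~\cite{Han}
\begin{align}
\hat H&=\Ha+\omega_c\hat a^\dagger\hat a+\sqrt{\tfrac2N}\,\G(\hat a+\hat a^\dagger)\hat M,\\
\Ha&=\omega_a\sum_j\hat n_j-\sum_{j\ne k}J_{j-k}\,\hat\sigma_j^+\hat\sigma_k^- .
\end{align}
Here $\omega_a,\omega_c>0$, $\hat\sigma_j^+=|p\rangle\langle s|_j$, $\hat n_j=\hat\sigma_j^+\hat\sigma_j^-$, and $\hat M=\sum_j(\hat\sigma_j^++\hat\sigma_j^-)$. Photon loss is described by
\begin{equation}
\dot{\hat\rho}=-i[\hat H,\hat\rho]+\kappa\big(2\hat a\hat\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\hat\rho\}\big).
\label{eq:lindblad}
\end{equation}
We assume $J_r=J_{-r}\ge0$, with $J_r>0$ on the primitive vectors. Writing $|r|=\max_i|r_i|$, we define
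\begin{equation}
\bar J=\sum_{r\ne0}J_r,\qquad W=\sum_{r\ne0}|r|^\nu J_r,
\end{equation}
and require $W<\infty$ for some $0<\nu\le1$. Attractive dipolar exchange has $J_r=|V_{\rm dd}|(R_0/R_r)^3$, where $R_r$ is the interatomic distance and $R_0$ the lattice constant. It allows $\nu=1$ on a chain and any $\nu<1$ in a plane.

As in Ref.~\cite{Han}, we first study the stationary state in which the cavity has an amplitude $\alpha$ and the atoms occupy their exact ground state in the resulting field. That is the ground state of $\Ha-h\hat M$, with $h=-\sqrt{2/N}\,\G(\alpha+\alpha^*)$. Let $e_N(h)$ be its energy per atom, and $m_N=\langle\hat M\rangle/N=-e_N'$. The condition $\dot\alpha=0$ gives
\begin{equation}
h=\lambda m_N(h),\quad \lambda=\frac{4\omega_c\G^2}{\Omega^2},\quad
\frac{|\alpha|^2}{N}=\frac{h^2}{2\omega_c\lambda},
\label{eq:self}
\end{equation}
where $\Omega^2=\omega_c^2+\kappa^2$. Superradiant solutions therefore satisfy $u_N(h)=\lambda$, with $u_N(h)=h/m_N(h)$.

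\emph{Thresholdless superradiance.}
The function $u_N$ is strictly increasing and unbounded for $h>0$. Hence a superradiant solution exists precisely when $\lambda>\lambda_{c,N}\equiv u_N(0^+)$, and it is unique up to sign. Our main result is that the corresponding critical coupling converges, as $N\to\infty$, to
\begin{equation}
\G_c=\sqrt{\frac{\omega_c^2+\kappa^2}{8\omega_c}\,\max\{\omega_a-\bar J,\,0\}},
\label{eq:main}
\end{equation}
and that $\liminf_N|\alpha|^2/N>0$ for every $\G>\G_c$.

For $\bar J<\omega_a$, Eq.~(\ref{eq:main}) is the Dicke threshold with a shifted splitting, and its proof is elementary. The substantial statement is that the threshold never reappears for $\bar J\ge\omega_a$, where the excitations acquire a finite density and are strongly correlated. For the dipolar chain, this regime is
\begin{equation}
V_{\rm dd}\le-\frac{\omega_a}{2\zeta(3)}\approx-0.416\,\omega_a .
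\end{equation}
For the square lattice, where $\bar J\approx9.03|V_{\rm dd}|$, it begins at $V_{\rm dd}\approx-0.111\,\omega_a$. Neither value depends on the cavity.

The result is also quantitative. For all $\bar J\ge\omega_a$ and $0<\lambda\le W$,
\begin{equation}
\liminf_{N\to\infty}\frac{|\alpha|^2}{N}\ge c\,\frac{W}{\omega_c}\Big(\frac{\lambda}{W}\Big)^{1+d/\nu},
\label{eq:photons}
\end{equation}
with an explicit $c>0$ that depends only on $d$ and $\nu$. The photon number per atom is thus at least of order $\G^4$ on the dipolar chain, and of order $\G^{p}$ for any $p>6$ in a plane. We do not expect these exponents to be optimal.

\emph{From emergent Rabi models to a phase.}
To explain Eq.~(\ref{eq:main}), we take periodic boundaries, which leave the limiting energy density unchanged. Let $|\psi_n\rangle$ be the lowest state with $n$ excitations, and $\omega_n$ its energy. The Rabi models of Ref.~\cite{Han} are specified by $\Delta_n=\omega_{n+1}-\omega_n$ and $\eta_n=\langle\psi_{n+1}|\hat M|\psi_n\rangle$. We also need the gap $\delta_n$ above $|\psi_n\rangle$ at fixed $n$.

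Whenever $|\psi_n\rangle$ is the nondegenerate ground state of $\Ha$ and $0<n<N$, we find
\begin{equation}
\eta_n^2\ge N,\quad \eta_{n-1}^2\ge N,\quad \Delta_n+|\Delta_{n-1}|\le\delta_n .
\label{eq:ladder}
\end{equation}
By the first two bounds, correlations never reduce the Rabi coupling below its value $\eta_0=\sqrt N$ for independent atoms. By the third, a low-lying excitation at fixed $n$ forces $|\psi_{n\pm1}\rangle$ to be low-lying too. Keeping only these two states in the second-order energy shift gives
\begin{equation}
\frac1{\lambda_{c,N}}\ge\frac2N\Big(\frac{\eta_n^2}{\Delta_n}+\frac{\eta_{n-1}^2}{|\Delta_{n-1}|}\Big)\ge\frac{8}{\delta_n}.
\label{eq:gap}
\end{equation}

The gap $\delta_n$ can be bounded by twisting the ground state, in the manner of Lieb, Schultz, and Mattis~\cite{LSM,Oshikawa,Hastings}. On its own, such an argument permits crystalline or topologically ordered insulators, in which $\delta_n$ is small but the threshold is finite. Equation~(\ref{eq:gap}) removes this possibility. For a dipolar ring, with distances measured along the ring, it yields
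\begin{equation}
\lambda_{c,N}\le\frac{\pi^2|V_{\rm dd}|}{4N}\Big(1+\ln\frac N2\Big)
\label{eq:ring}
\end{equation}
throughout every lobe of the phase boundary beyond the first crossing. In higher dimensions, a dressed twist shows that $\lambda_{c,N}\to0$ on suitable tori.

A divergent linear response is not yet sufficient, since it could saturate at a field that vanishes with $N$. We exclude this through a bound that is uniform in the size of the periodic array,
\begin{equation}
u_N(h)\le\lambda_{c,N}+AW\Big(\frac hW\Big)^{\theta},\qquad \theta=\frac{2\nu}{2\nu+d},
\label{eq:holder}
\end{equation}
for $0<h\le W$, with $A=(3^{d+1}+2)/\theta$. Together with Eq.~(\ref{eq:self}), it leads to Eq.~(\ref{eq:photons}).

\emph{Full quantum dynamics.}
We now drop the mean-field treatment of the cavity. The self-consistent solution minimizes $f_N(h)=e_N(h)+h^2/2\lambda$. Its energy gain per atom, $\Gamma_N=f_N(0)-\min_hf_N(h)$, tends to a positive limit for every $\G>\G_c$. In particular, under the conditions of Eq.~(\ref{eq:photons}),
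\begin{equation}
\lim_{N\to\infty}\Gamma_N\ge cW(\lambda/W)^{1+d/\nu}.
\label{eq:gain}
\end{equation}
Prepare this state, with a coherent cavity field, and evolve it under Eq.~(\ref{eq:lindblad}). Then, for all $N$ and $t$,
\begin{equation}
\langle\hat a^\dagger\hat a\rangle_t\ge\frac{N}{8\G^2}\left[\Gamma_N-\frac{\Omega^2(1+2\kappa t)}{2\omega_cN}\right]_+^2-\frac12,
\label{eq:life}
\end{equation}
where $[y]_+=\max\{y,0\}$. The photon number stays extensive at least up to times of order $N\Gamma_N\omega_c/\kappa\Omega^2$, because the energy gain grows with $N$ while the heating rate is bounded. For $\kappa=0$, Eq.~(\ref{eq:life}) also holds in the exact ground state of $\hat H$.

\emph{Van der Waals interactions.}
Up to a constant, a shift of $\omega_a$, and boundary terms, these interactions add $\sum_{j<k}U_{j-k}(\hat n_j-\frac12)(\hat n_k-\frac12)$, where $U_r=(C_6^{pp}+C_6^{ss}-2C_6^{sp})/R_r^6$. This operator has norm at most $N\bar U/8$, with $\bar U=\sum_r|U_r|$, so it changes $\Gamma_N$ by at most $\bar U/4$. Suppose the shifted splitting lies in $(0,\bar J]$. By Eq.~(\ref{eq:gain}), the minimizer of $f_N$ remains macroscopically superradiant whenever
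\begin{equation}
(\bar U/4cW)^{\nu/(\nu+d)}<\lambda/W\le1 .
\end{equation}
Any residual threshold in $\lambda/W$ therefore vanishes with $\bar U/W\propto R_0^{-3}$. We have not shown that it is exactly zero for $\bar U\ne0$, and the bound does not cover the van der Waals dominated example of Ref.~\cite{Han}. Reaching $\bar J\ge\omega_a$ at large $R_0$ calls for a small effective splitting, as in Raman realizations of the Dicke model~\cite{Dimer}.

\emph{Discussion.}
In a large array with attractive exchange, interaction-enhanced superradiance needs no fine tuning. The threshold vanishes if and only if the total exchange per atom reaches the level splitting, whatever the Bravais lattice.

Our statements on the open system take $N\to\infty$ before $t\to\infty$. In the opposite order, photon loss heats the atoms and can change the phase diagram~\cite{Bezvershenko,Jiao}. That limit remains open, as do repulsive exchange and strong van der Waals interactions, for which the path identities used here fail.

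\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material for ``Thresholdless Superradiance of a Rydberg-Atom Array in the Thermodynamic Limit''}
\end{center}

We label atomic basis states by the set $S$ of excited sites. In this basis, $\Ha-h\hat M$ has nonpositive off-diagonal elements for $h\ge0$. By the Perron--Frobenius theorem, its ground state is unique and positive for $h>0$. At $h=0$ the same holds for each $|\psi_n\rangle$ within its sector. Hence $\eta_n>0$, and $|\psi_n\rangle$ is translation invariant on a torus.

\section{Monomer-dimer representation}

Fix a finite array, and discretize a periodic imaginary time of length $\beta$ in steps $\epsilon<1/\omega_a$. To each space-time point we attach two vertices, $(j,t)^+$ and $(j,t)^-$, joined by a \emph{vacancy bond} of weight $1$. We also join $(k,t)^-$ to $(j,t+\epsilon)^+$, with weight $1-\epsilon\omega_a$ if $j=k$, and with weight $\epsilon J_{j-k}$ otherwise. The latter are \emph{hopping bonds}. Every bond $b$ thus has a weight $w_b$ and two ends $b^\pm$ of opposite type.

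A matching is a set of disjoint bonds. Its weight is the product of its bond weights, times $\epsilon h$ for each uncovered vertex (monomer). Let $Z(V)$ be the total weight of all matchings after deleting a vertex set $V$, and let $z(V)=Z(V)/Z(\emptyset)$.

Let $S_t$ be the set of sites whose vacancy bond at time $t$ is unused. Summing over the bonds and monomers between given $S_t$ and $S_{t+\epsilon}$ defines a symmetric transfer matrix $T$. To first order in $\epsilon$, at most one excitation hops, appears, or disappears, so $T=1-\epsilon(\Ha-h\hat M)+O(\epsilon^2)$. We have $Z(\emptyset)=\mathrm{Tr}\,T^{\beta/\epsilon}$, and deleting $(j,t)^\pm$ inserts $\hat\sigma_j^\pm$ at time $t$. Ground-state quantities follow by taking $\epsilon\to0$ and then $\beta\to\infty$, always at fixed $N$.

For a self-avoiding path $P$, let $w(P)$ be the product of its bond weights, and define
\begin{equation}
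D(x,y)=\sum_{P:x\to y}w(P)z(P)^2\ge0,
\end{equation}
so that $D(x,x)=z(x)^2$. Throughout, $x$ is a vertex of type $+$. With the convention $z(x,x)=0$, the path identities of Heilmann and Lieb~\cite{HL} take the form
\begin{equation}
z(x)=\epsilon h\sum_yD(x,y),\qquad
z(x,y)-z(x)z(y)=\mp D(x,y)\quad\text{for $y$ of type $\pm$}.
\label{S:HL}
\end{equation}
To verify them, regard a product of two $Z$'s as a sum over two superposed matchings. The component containing $x$ is a path whose bonds alternate between the matchings, and off this path both are unconstrained. In $Z(x)Z(\emptyset)$ the path ends at a monomer, which gives the first identity. For the second, exchange the two matchings along the path. This pairs the terms of $Z(x,y)Z(\emptyset)$ and $Z(x)Z(y)$ in which the path does not end at $y$. The remaining paths have odd length in the first product and even length in the second, which fixes the sign.

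We also need two bounds on paths through a prescribed bond $b$:
\begin{align}
\epsilon h\sum_y\ \sum_{P:x\to y,\ P\ni b}w(P)z(P)^2&\le w_b\,z(x,b^-)\,z(b^+),\label{S:cut1}\\
\sum_{P:x\to y,\ P\ni b}w(P)z(P)^2&\le w_b\,z(x,b^-)\,z(b^+,y)\qquad(y\text{ of type }-).\label{S:cut2}
\end{align}
Call the matchings in the two factors on the right I and II. Removing $b$ splits $P$ into a piece $P_1$, which starts at $x$, and a piece $P_2$, which ends at $y$. Assign the bonds of $P_1$ alternately to II and I, starting with II. There are two cases.

(i) If $P_1$ ends at $b^-$, it has odd length, and both its ends are missed by I. Alternate along $P_2$ starting with I, so that $b^+$ is missed by II.

(ii) If $P_1$ ends at $b^+$, it has even length, so $x$ is missed by I and $b^+$ by II. Alternate along $P_2$ starting with II, so that $b^-$ is missed by I.

A piece of length zero is missed by both matchings. In Eq.~(\ref{S:cut1}), the far end $y$ supplies exactly one monomer, of weight $\epsilon h$. In Eq.~(\ref{S:cut2}), parity shows that $y$ is missed by II, as required. Adding any two matchings on the complement of $P$ produces a term on the right-hand side with the same weight. This map is injective, since $P$ is the union of $b$ and the components containing $b^\pm$. Both bounds follow.

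At $h=0$, Eq.~(\ref{S:cut2}) is an inequality of Simon's type~\cite{Simon}. A Simon--Lieb inequality for the quantum XY model appears in recent work on XY and dimer models~\cite{XYdimer}, and we claim no priority for this ingredient.

\section{Response at a finite field}

Let $F=\epsilon\sum_{y\text{ of type }+}D(x,y)$. Since $\partial_hz(x)=\epsilon\sum_y[z(x,y)-z(x)z(y)]$, Eq.~(\ref{S:HL}) gives
\begin{equation}
\partial_hz(x)=z(x)/h-2F .
\label{S:deriv}
\end{equation}
Thus $z(x)/h$ is nonincreasing. The site average of $2z(x)$ tends to $m_N$, so $u_N$ is nondecreasing on any array. (This also follows from the Lee--Yang theorem of Ref.~\cite{SF}.) As $u_N$ is analytic for $h>0$ and $u_N\ge h$, it is strictly increasing and unbounded. Since $f_N'=h(1/\lambda-1/u_N)$, the superradiant solution, when it exists, minimizes $f_N$.

To prove Eq.~(\ref{eq:holder}) we derive a differential inequality, following the strategy used for Ising models in Ref.~\cite{ABF}. On a torus, translation invariance and the symmetry of $T$ give all $z(y)$ a common value $z$. Take $x=(0,0)^+$, and a space-time function $0\le\varphi\le1$ with $\varphi(0,0)=1$. Denote its difference across a bond by $\nabla_b\varphi$. For $y$ of type $-$, set $\gamma(y)=\epsilon^{-1}\sum_{b\ni y}w_b|\nabla_b\varphi|$. We write $\|\cdot\|_1=\epsilon\sum_{j,t}|\cdot|$.

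For $y$ of type $+$, we have $D(x,y)=z^2-z(x,y)\le z^2$. Therefore
\begin{equation}
F\le z^2\|\varphi\|_1+\epsilon\sum_yD(x,y)[1-\varphi(y)] .
\end{equation}
Along any path from $x$ to $y$, $1-\varphi(y)\le\sum_{b\in P}|\nabla_b\varphi|$. Using Eq.~(\ref{S:cut1}) and then Eq.~(\ref{S:HL}),
\begin{equation}
\epsilon h\sum_yD(x,y)[1-\varphi(y)]
\le z\,\epsilon\!\!\sum_{y\text{ of type }-}\!\!\gamma(y)\,[D(x,y)+z^2]
\le \frac{z^2}{h}\|\gamma\|_\infty+z^3\|\gamma\|_1 .
\end{equation}
For $u=h/2z$, Eq.~(\ref{S:deriv}) reads $hu'=h^2F/z^2$. Hence
\begin{equation}
hu'\le h^2\|\varphi\|_1+\|\gamma\|_\infty+\frac{h^2}{2u}\|\gamma\|_1 .
\label{S:diff}
\end{equation}
Since the ground state is nondegenerate for $h>0$, $u$ and $u'$ converge to $u_N$ and $u_N'$. In the same limit, $\gamma$ becomes $|\partial_t\varphi|+\sum_rJ_r|\varphi(j+r,t)-\varphi(j,t)|$.

Choose units with $W=1$; only $W\le1$ will be used. For $0<h\le1$, let $\tau=h^{-\theta}$, $R=\tau^{1/\nu}$, and
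\begin{equation}
\varphi(j,t)=\big[1-|t|/\tau\big]_+\,\big[1-|j|/R\big]_+ ,
\end{equation}
where $|j|$ is the distance on the torus. The spatial factor is supported on $\mathcal N\le(3R)^d=3^dh^{2\theta-2}$ sites. Under a shift by $r$ it changes by at most $\min\{1,|r|/R\}\le|r|^\nu/\tau$. Thus $\|\varphi\|_1\le\tau\mathcal N$, $\|\gamma\|_\infty\le2/\tau$, and $\|\gamma\|_1\le4\mathcal N$. Equation~(\ref{S:diff}) becomes
\begin{equation}
hu_N'\le(3^d+2)h^\theta+2\cdot3^d\,h^{2\theta}/u_N .
\end{equation}
Wherever $u_N\ge h^\theta$, the right-hand side is at most $A\theta h^\theta$, so $u_N-Ah^\theta$ is nonincreasing there. Everywhere else $u_N-Ah^\theta$ is negative. It therefore never exceeds its initial value $u_N(0^+)\ge0$, which proves Eq.~(\ref{eq:holder}).

\section{Couplings and gaps of the collective states}

Let $h=0$ on a torus, and suppose that $|\psi\rangle=|\psi_n\rangle$ is the nondegenerate ground state, with $0<n<N$. Write $\hat H_0=\Ha-\omega_n\ge0$. Now $z(x)=0$, so $z(x,y)=D(x,y)$ for vertices of opposite type. For $x=(0,0)^+$ and $y=(r,t)^-$, this converges to
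\begin{equation}
K(r,t)=\begin{cases}\langle\psi|\hat\sigma_r^-\ee^{-t\hat H_0}\hat\sigma_0^+|\psi\rangle\le\ee^{-\Delta_nt},&t>0,\\[2pt]
\langle\psi|\hat\sigma_0^+\ee^{-|t|\hat H_0}\hat\sigma_r^-|\psi\rangle\le\ee^{-|\Delta_{n-1}t|},&t<0.\end{cases}
\label{S:K}
\end{equation}
At finite $\beta$ and $|t|\le\beta/2$, the spectral decomposition bounds the correlator by a decaying exponential in $|t|$, with constants that depend on the array but not on $\beta$. Time integrals therefore commute with $\beta\to\infty$. With $\bar K(r)=\int K(r,t)\,dt$, second-order perturbation theory gives
\begin{equation}
\frac1{\lambda_{c,N}}=\frac2N\langle\psi|\hat M\hat H_0^{-1}\hat M|\psi\rangle=2\sum_r\bar K(r).
\label{S:chi}
\end{equation}

We first bound the couplings. For $t,t'>0$, any path from $(0,0)^+$ to $(r,t+t')^-$ uses a vacancy bond at time $t$ or at time $\beta/2$. Apply Eq.~(\ref{S:cut2}) to these bonds. Those at $\beta/2$ contribute nothing in the limit, leaving
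\begin{equation}
K(r,t+t')\le\sum_kK(k,t)K(r-k,t').
\end{equation}
Hence $\mathcal K(t)=\sum_rK(r,t)$ obeys $\mathcal K(2t)\le\mathcal K(t)^2$. On the other hand, $\ee^{\Delta_nt}\mathcal K(t)\to\eta_n^2/N>0$ as $t\to\infty$. It follows that $\eta_n^2\ge N$. The same argument at negative times gives $\eta_{n-1}^2\ge N$.

We next compare the gaps, in analogy with the absence of even bound states in $\phi^4$ theory~\cite{Spencer}. Two independent matchings now superpose into doubled bonds and cycles. A given cycle $C$ occurs with probability $2w(C)z(C)^2$. Given the superposition, the two alternations of each cycle are equally likely, independently for different cycles. Removing a bond $b'$ from a cycle leaves a path from $b'^+$ to $b'^-$, so Eq.~(\ref{S:cut2}) implies, for $b\ne b'$,
\begin{equation}
\sum_{C\ni b,b'}w(C)z(C)^2\le w_bw_{b'}\,z(b'^+,b^-)\,z(b^+,b'^-).
\label{S:cycle}
\end{equation}
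Let $\xi$ be a real normalized eigenvector of $\hat H_0$ with $n$ excitations and eigenvalue $\delta_n$. Set $\mathcal O(S)=\xi(S)/\psi(S)$ for $|S|=n$, and $\mathcal O=0$ otherwise. With a prime marking the second matching,
\begin{equation}
\mathbb E\big\{[\mathcal O(S_0)-\mathcal O(S_0')][\mathcal O(S_t)-\mathcal O(S_t')]\big\}\longrightarrow2\ee^{-\delta_nt}.
\end{equation}
Exchange the matchings on all cycles that contain a vacancy bond at time $0$. This preserves the weight and reverses the sign of the first factor. It leaves the second factor unchanged unless some cycle contains vacancy bonds at both times. Only that event contributes, and Eqs.~(\ref{S:cycle}) and (\ref{S:K}) give
\begin{equation}
\ee^{-\delta_nt}\le4\|\mathcal O\|_\infty^2\,N\sum_rK(r,t)K(-r,-t)\le4\|\mathcal O\|_\infty^2\,N^2\,\ee^{-(\Delta_n+|\Delta_{n-1}|)t}.
\end{equation}
Letting $t\to\infty$ completes the proof of Eq.~(\ref{eq:ladder}). Equation~(\ref{eq:gap}) then follows from Eq.~(\ref{S:chi}) and $1/p+1/q\ge4/(p+q)$.

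\section{Vanishing threshold on large tori}

We keep the setting of the last section, and suppose that the side $L$ in direction $1$ does not divide $n$. For any function $\phi(S)$, the equation $\hat H_0|\psi\rangle=0$ implies
\begin{equation}
\langle\phi\psi|\hat H_0|\phi\psi\rangle=\tfrac12\sum_{S\to S'}J_r\,\psi(S)\psi(S')\,|\phi(S')-\phi(S)|^2,
\label{S:dir}
\end{equation}
where the sum runs over all hops of one excitation, by a vector $r$. Take
$\phi(S)=\exp\{\frac{2\pi i}{L}[\sum_{j\in S}j_1-\Phi(S)]\}$, with $\Phi$ real and translation invariant. A unit translation multiplies $\phi\psi$ by $\ee^{\pm2\pi in/L}\ne1$, so this normalized state is orthogonal to $\psi$. Therefore
\begin{equation}
\delta_n\le\frac{2\pi^2}{L^2}\Upsilon[\Phi],\qquad
\Upsilon[\Phi]=\sum_{S\to S'}J_r\,\psi(S)\psi(S')\,[r_1-\Phi(S')+\Phi(S)]^2 .
\label{S:twist}
\end{equation}
The choice $\Phi=0$ is the twist of Ref.~\cite{LSM}. On the dipolar ring, $L=N$ and $\langle\hat\sigma_j^+\hat\sigma_k^-\rangle\le\frac12$, so $\Upsilon[0]\le N|V_{\rm dd}|[1+\ln(N/2)]$. With Eq.~(\ref{eq:gap}), this proves Eq.~(\ref{eq:ring}).

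In general dimension we optimize $\Phi$, as in the variational formula for a diffusion constant~\cite{KV}. For the rest of this section, let $J_r$ have a finite range $\ell$, and let all sides be large compared with $\ell$. Define $\hat B_p=\sum_{k,r}J_r\,r_1^p\,\hat\sigma^+_{k+r}\hat\sigma^-_k$. Since $\hat B_1$ is real and antisymmetric, $\hat B_1\psi$ is orthogonal to $\psi$. Expanding the square,
\begin{equation}
\Upsilon[\Phi]=\langle\hat B_2\rangle-4\langle\Phi\psi|\hat B_1\psi\rangle+2\langle\Phi\psi|\hat H_0|\Phi\psi\rangle .
\end{equation}
The choice $\Phi\psi=\hat H_0^{-1}\hat B_1\psi$ is real and translation invariant, and gives $\Upsilon=\langle\hat B_2\rangle-2\langle\hat B_1\psi|\hat H_0^{-1}|\hat B_1\psi\rangle$. This is the second derivative of the ground-state energy at $\vartheta=0$ under $J_r\to J_r\ee^{i\vartheta r_1}$.

The same substitution multiplies the weight of a matching by $\ee^{i\vartheta LQ}$, where $Q$ is the total winding number of its world lines. Differentiating $\ln Z$ twice gives the winding formula $\Upsilon/L^2=\lim\mathbb E[Q^2]/\beta$~\cite{PC}, with $\mathbb E[Q]=0$ by time reversal. For two independent matchings, $Q-Q'$ is the sum of the winding numbers $Q_C$ of the cycles, with independent random signs. Hence
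\begin{equation}
\mathbb E[Q^2]=\tfrac12\mathbb E[(Q-Q')^2]=\sum_Cw(C)z(C)^2Q_C^2 .
\end{equation}
Place two cuts across direction $1$, a distance $\lfloor L/2\rfloor$ apart. A cycle crosses each at least $|Q_C|$ times. Thus $Q_C^2$ is at most the number of pairs of hopping bonds $b,b'\in C$ with $b$ crossing the first cut and $b'$ the second. Such bonds are at least $L/3$ apart. We apply Eq.~(\ref{S:cycle}), bound one correlator by $K\le1$, and sum over the two bond ends on which it depends. The result is
\begin{equation}
\delta_n\le2\pi^2N\bar J^{\,2}\sum_{|r|\ge L/3}\bar K(r).
\label{S:tail}
\end{equation}

Now suppose that $\lambda_{c,N}\ge\lambda_0>0$. A path from site $0$ to site $r$ contains at least $|r|/\ell$ hopping bonds. Summing Eq.~(\ref{S:cut2}) over all hopping bonds and integrating over time gives
\begin{equation}
|r|\bar K(r)\le\ell\sum_{j\ne k}\bar K(k)J_{j-k}\bar K(r-j).
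\end{equation}
By the triangle inequality, $I(q)=\sum_r\ee^{q|r|}\bar K(r)$ obeys $I'\le\ell\bar J\ee^{q\ell}I^2$ for $q\ge0$. Integrating, and using Eq.~(\ref{S:chi}), we find $1/I(q)\ge2\lambda_0-\bar J(\ee^{q\ell}-1)$. Thus $I(q)\le1/\lambda_0$ at $q=\ell^{-1}\ln(1+\lambda_0/\bar J)$. Equations~(\ref{eq:gap}) and (\ref{S:tail}) then require
\begin{equation}
8\lambda_0\le\delta_n\le2\pi^2N\bar J^{\,2}\lambda_0^{-1}\ee^{-qL/3}.
\label{S:contra}
\end{equation}

Finally, consider a sequence of tori with prime sides $L_i\in(2^{i-1}L_0,2^iL_0]$, where $L_0\to\infty$; such primes exist by Bertrand's postulate. Let $0<\omega_a<\bar J$. The energies $\omega_n$ are linear in $\omega_a$ with distinct slopes. So, apart from countably many values of $\omega_a$, all these tori have nondegenerate ground states. Since $\omega_0=0$, $\omega_1=\omega_a-\bar J<0$, and $\omega_N>0$, each ground state has $0<n<N$. The sides are distinct primes with product $N$, so one of them does not divide $n$, and we call it $L$. As $N=O(L^d)$, Eq.~(\ref{S:contra}) fails for large $L_0$, whatever $\lambda_0$ is. We conclude that $\lambda_{c,N}\to0$ along this sequence.

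\section{Thermodynamic limit}

Because $J_r$ is summable, cutting a box or a torus into large blocks changes its energy by a vanishing amount per atom. Hence $e(h)=\lim e_N(h)$ exists, and is the same for open and periodic boundaries. The convergence is locally uniform, since $|m_N|\le1$, so $\Gamma_N$ converges as well. A change of parameters shifts $e(h)$ by at most $|\delta\omega_a|+\sum_r|\delta J_r|$.

Consider first $\bar J\ge\omega_a$, in units with $W=1$. Truncate $J_r$ at range $\ell$, which does not increase $W$. Choose a splitting below the truncated $\bar J$ and outside the countable set above. On the prime tori, Eq.~(\ref{eq:holder}) gives $m_N(h)\ge h/(\lambda_{c,N}+Ah^\theta)$ with $\lambda_{c,N}\to0$. Integrating over $h$,
\begin{equation}
e(0)-e(h)\ge\frac{h^{2-\theta}}{2A},\qquad 0<h\le1 .
\label{S:energy}
\end{equation}
The right-hand side is independent of $\ell$ and of the splitting. By continuity, Eq.~(\ref{S:energy}) holds for the full interaction and for every $0<\omega_a\le\bar J$.

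On open boxes, concavity gives $hm_N(h)\ge e_N(0)-e_N(h)$, so $\limsup_Nu_N(h)\le2Ah^\theta$. Since $u_N$ is increasing, $\lambda_{c,N}\to0$. For the same reason, when $\lambda\le1$ the self-consistent field satisfies $\liminf_Nh_N\ge h_*=(\lambda/2A)^{1/\theta}$. Equation~(\ref{eq:self}) now gives Eq.~(\ref{eq:photons}), with
\begin{equation}
c=\tfrac12(2A)^{-2/\theta}.
\end{equation}
Evaluating $f_N$ at $h_*$ gives $\lim\Gamma_N\ge h_*^2/2\lambda$, which is Eq.~(\ref{eq:gain}). Both $h_N$ and $\Gamma_N$ increase with $\lambda$, so they also stay bounded away from zero for $\lambda>1$.

Consider next $\Delta=\omega_a-\bar J>0$. From $\hat\sigma_j^+\hat\sigma_k^-+\text{H.c.}\le\hat n_j+\hat n_k$ we have $\Ha\ge\Delta\sum_j\hat n_j$. Thus $e_N(0)=0$ and $e_N(h)\ge-h^2/\Delta$, which gives $\lambda_{c,N}\ge\Delta/2$ for every $N$. Conversely, a product state with excitation probability $p=h^2/\Delta^2$ yields
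\begin{equation}
e(h)\le\omega_ap-\bar Jp(1-p)-2h\sqrt{p(1-p)}=-h^2/\Delta+O(h^4).
\end{equation}
Hence $\lim\Gamma_N>0$ for every $\lambda>\Delta/2$. As $f_N(h)\ge f_N(0)-|h|$, the minimizer obeys $h_N\ge\Gamma_N$, and the photon number is extensive. Therefore $\lambda_{c,N}\to\Delta/2$, which completes the proof of Eq.~(\ref{eq:main}).

\section{Photon number under the master equation}

Let $g=\sqrt{2/N}\,\G$, $\hat X=\hat a+\hat a^\dagger$, and $\hat Y=-(\kappa+i\omega_c)\hat a+\text{H.c.}$ The adjoint $\mathcal L^\dagger$ of the generator in Eq.~(\ref{eq:lindblad}) acts as
\begin{gather}
\mathcal L^\dagger\hat X=\hat Y,\qquad
\mathcal L^\dagger\hat Y=-\Omega^2\hat X-2\kappa\hat Y-2g\omega_c\hat M,\qquad
\mathcal L^\dagger(\Ha+g\hat X\hat M)=g\hat Y\hat M,\\
\mathcal L^\dagger\hat X^2=\{\hat X,\hat Y\}+2\kappa,\qquad
\mathcal L^\dagger\hat Y^2=\{\hat Y,\mathcal L^\dagger\hat Y\}+2\kappa\Omega^2 .
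\end{gather}
Combining these relations gives, for any atomic Hamiltonian,
\begin{equation}
\hat E=\Ha+g\hat X\hat M+\frac{\hat Y^2+\Omega^2\hat X^2}{4\omega_c},\qquad
\mathcal L^\dagger\hat E=\frac{\kappa}{\omega_c}\big(\Omega^2-\hat Y^2\big)\le\frac{\kappa\Omega^2}{\omega_c}.
\end{equation}
In the initial state, $g\langle\hat X\rangle=-h_N$ and $\langle\hat Y\rangle=0$, and the variances of $\hat X$ and $\hat Y$ are $1$ and $\Omega^2$. Thus $\langle\hat E\rangle_0=Nf_N(h_N)+\Omega^2/2\omega_c$. As an operator, $\hat E\ge Nf_N(0)-gN|\hat X|$. It follows that
\begin{equation}
g\langle|\hat X|\rangle_t\ge\Gamma_N-\frac{\Omega^2(1+2\kappa t)}{2\omega_cN}.
\end{equation}
Since $\langle|\hat X|\rangle^2\le\langle\hat X^2\rangle\le4\langle\hat a^\dagger\hat a\rangle+2$, this proves Eq.~(\ref{eq:life}). For $\kappa=0$ we have $\hat E=\hat H+\omega_c/2$. The exact ground state then has $\langle\hat E\rangle\le\langle\hat E\rangle_0$, and obeys the same bound.

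\end{document}
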